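\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rn}{\mathbb{R}_{\geq0}^{n}}

\begin{document}

\title{A short proof of the $p$-fractal theorem for mixed test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

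\begin{abstract}
We give a short, self-contained proof of P\'erez's theorem that the
constancy regions of the mixed test ideals
$\tau(\fa_1^{t_1}\cdots\fa_n^{t_n})$ are the fibers of a $p$-fractal
function. We cut each cube into finitely many pieces on which all
rescalings of the test ideal are constant at once. It follows that every
numbering of the regions is a $p$-fractal. We also show by example that
the underlying finiteness statement fails over perfect fields that are not
algebraic over $\FF_p$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct explanation of the
self-similar way in which mixed test ideals depend on their exponents.

Given ideals $\fa_1,\ldots,\fa_n$ on a smooth complex variety, one log
resolution computes all the multiplier ideals
$\mathcal{J}(\fa_1^{c_1}\cdots\fa_n^{c_n})$, see \cite{Laz}. Thus, for
bounded exponents, these ideals change only across finitely many rational
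hyperplanes. In characteristic $p$ their role is played by the test ideals
$\tau(\bc)=\tau(\fa_1^{c_1}\cdots\fa_n^{c_n})$ of Hara and Yoshida
\cite{HY}. For one ideal in a regular ring essentially of finite type over
an $F$-finite field, the jumps are again discrete and rational, by work of
Blickle, Musta\c{t}\u{a} and Smith \cite{BMS}.

For several ideals, P\'erez \cite{Pe} discovered that the fibers of $\tau$,
called \emph{constancy regions}, can be bounded by infinite staircases. He
described them using the $p$-fractals of Monsky and Teixeira \cite{MT}.
These are the functions $\varphi$ whose rescalings
$\bt\mapsto\varphi((\bt+\bb)/p^e)$ span a finite dimensional space on each
cube (Definition \ref{def:fractal} and Remark \ref{rem:conventions}). We
reprove his result \cite[Theorem 4.6]{Pe} in the following form.

\begin{thm*}[Theorem \ref{thm:main}]
Let $R$ be a regular ring essentially of finite type over a finite field of
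characteristic $p$, and let $\fa_1,\ldots,\fa_n$ be nonzero ideals. Every
function $\Rn\to\QQ$ that is constant on each constancy region is a
$p$-fractal. In particular, some $p$-fractal $\varphi:\Rn\to\NN$ satisfies
\[
\tau(\fa_1^{c_1}\cdots\fa_n^{c_n})=\tau(\fa_1^{d_1}\cdots\fa_n^{d_n})
\Longleftrightarrow\varphi(c_1,\ldots,c_n)=\varphi(d_1,\ldots,d_n).
\]
\end{thm*}

The idea is to attach to $\bt$ its \emph{type}: the list of the ideals
$\tau(\bt+\bs)$, with $\bs$ in a fixed finite set of integer vectors. Only
finitely many types occur in a cube, and the type of $\bt$ determines
$\tau((\bt+\bb)/p^e)$ for all $\bb$ and $e$. So every rescaling of $\varphi$
is a function on the same finite set, and the theorem follows.

The proof in \cite{Pe} goes through the sets
$B^I=\{\bc\mid\tau(\bc)\not\subseteq I\}$. It identifies them with unions of
boxes by a right continuity theorem proved with tight closure, shows that
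their characteristic functions are $p$-fractals, writes each constancy
region in terms of these sets, and assembles $\varphi$ from products and sums
of $p$-fractals. None of these steps is needed here, nor is the reduction to
a polynomial ring. Carvajal-Rojas and St\"abler \cite[Theorem C]{CS} have
extended P\'erez's results to test modules on singular rings, using gauge
bounded Cartier algebras and pullbacks of Cartier modules. We do not treat
singular rings. The only theorem our proof quotes is Kunz's, that Frobenius
is flat on a regular ring \cite{Ku}.

Two ingredients are shared with \cite{Pe}, and we prove both in full. The
first is the degree estimate of \cite{BMS}. We carry it out directly in $R$
by means of Anderson's contraction argument \cite{An}, which Blickle
\cite{Bl} brought to test ideals. The second is the pigeonhole proof of
Skoda's theorem \cite[Proposition 2.25]{BMS}. Our Lemma \ref{lem:rescale}
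merges its mixed version with \cite[Lemma 4.3]{Pe}; unlike
\cite[Lemma 4.4]{Pe}, it also applies when some coordinates of $\bb$ are
small. What we add is the partition by types, which is modeled on the finite
state arguments used for automatic sequences \cite{AS}.

Section 2 reviews Frobenius roots and test ideals. Section 3 introduces
types, and Section 4 deduces the theorem. Section 5, which is not used in
the proof, revisits P\'erez's staircase and shows that over a general
$F$-finite field a cube can meet infinitely many constancy regions.

\section{Preliminaries}

Throughout, $R$ and $\fa_1,\ldots,\fa_n$ are as in the theorem, $\NN$
contains $0$, and $q,Q$ denote powers of $p$. For $\bb\in\NN^n$ we write
$\fa^{\bb}=\fa_1^{b_1}\cdots\fa_n^{b_n}$. Vectors are rounded coordinatewise.

The Frobenius map of $R$ is finite, and it is flat by Kunz's theorem. It
therefore makes $R$ a finitely generated projective module over itself. A
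dual basis of this module consists of finitely many elements $e_j\in R$ and
additive maps $\psi_j:R\to R$ such that
\begin{equation}\label{eq:dual}
\psi_j(g^ph)=g\,\psi_j(h)\quad\text{and}\quad h=\sum_j\psi_j(h)^pe_j
\qquad\text{for all }g,h\in R.
\end{equation}
Let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of
an ideal $I$. The \emph{Frobenius root} $J^{[1/q]}$ of an ideal $J$ is
characterized by
\[
J^{[1/q]}\subseteq I\Longleftrightarrow J\subseteq I^{[q]}
\qquad\text{for all ideals }I.
\]
The following facts are standard, cf.\ \cite[Section 2]{BMS}.

\begin{prop}\label{prop:roots}
Frobenius roots exist, and for all ideals $J$ and $K$:
\begin{enumerate}
\item if a set $G$ generates $J$, then the $\psi_j(g)$ with $g\in G$ generate
$J^{[1/p]}$;
\item $(J^{[1/Q]})^{[1/q]}=J^{[1/qQ]}$;
\item $(K^{[q]}J)^{[1/q]}=K\cdot J^{[1/q]}$.
\end{enumerate}
\end{prop}

\begin{proof}
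By \eqref{eq:dual}, we have $g\in I^{[p]}$ if and only if $\psi_j(g)\in I$
for all $j$. This proves existence for $q=p$, and (1). Since
$(I^{[q]})^{[Q]}=I^{[qQ]}$, iterating gives existence in general, and (2).
For $q=p$, assertion (3) is (1) applied to the generators $g^ph$ with
$g\in K$ and $h\in J$. The general case follows from (2).
\end{proof}

\begin{defn}[\cite{BMS}]
The \emph{mixed test ideal} with exponent $\bc\in\Rn$ is
\[
\tau(\bc)=\tau(\fa_1^{c_1}\cdots\fa_n^{c_n})
=\bigcup_Q\big(\fa^{\lceil Q\bc\rceil}\big)^{[1/Q]}.
\]
\end{defn}

The union is increasing, by Proposition \ref{prop:roots} and the inclusion
$(\fa^{\lceil Q\bc\rceil})^{[p]}\subseteq\fa^{\lceil pQ\bc\rceil}$. As $R$ is
Noetherian, $\tau(\bc)$ equals the term indexed by $Q$ for all large $Q$.

\section{A partition associated to mixed test ideals}

We first bound the number of test ideals in a cube. This is the only step
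that uses the hypothesis on the base field.

\begin{prop}\label{prop:finite}
For every $l\in\NN$, the set $\{\tau(\bc)\mid\bc\in[0,l]^n\}$ is finite.
\end{prop}

\begin{proof}
The ring $R$ is a localization of a subring generated over $\FF_p$ by
finitely many elements $x_1,\ldots,x_r$. We include among them generators of
each $\fa_i$. Let $A_d\subseteq R$ be the $\FF_p$-span of the monomials in
$x_1,\ldots,x_r$ of degree at most $d$; this is a finite set. For an ideal
$J$, let $\delta(J)$ be the least $d\in\NN$ such that a subset of $A_d$
generates $J$.

Clearing denominators, we find a unit $w\in R$ and $C\in\NN$ such that
$w\psi_j(x^\alpha)\in A_C$ for all $j$ and all
$\alpha\in\{0,\ldots,p-1\}^r$. Since
$\psi_j(x^{p\beta+\alpha})=x^\beta\psi_j(x^\alpha)$, we get
$w\psi_j(A_d)\subseteq A_{d/p+C}$. Proposition \ref{prop:roots} now gives
$\delta(J^{[1/p]})\leq\delta(J)/p+C$, and by iteration
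\[
\delta(J^{[1/Q]})\leq\delta(J)/Q+2C.
\]
If $\bc\in[0,l]^n$, then $\delta(\fa^{\lceil Q\bc\rceil})\leq nlQ$. Hence
$\tau(\bc)$ is generated by a subset of the finite set $A_{nl+2C}$.
\end{proof}

Fix $m\in\NN$ such that each $\fa_i$ can be generated by $m+1$ elements.

\begin{defn}
The \emph{type} of a point $\bt\in\Rn$ is the family of ideals
$\tau(\bt+\bs)$, indexed by $\bs\in\{0,\ldots,m\}^n$.
\end{defn}

\begin{lem}\label{lem:rescale}
Let $\bb\in\NN^n$ and put $s_i=\min(b_i,m)$. For all $q$ and all $\bt\in\Rn$,
\[
\tau\Big(\frac{\bt+\bb}{q}\Big)
=\big(\fa^{\bb-\bs}\,\tau(\bt+\bs)\big)^{[1/q]}.
\]
In particular, for fixed $q$ and $\bb$, this ideal depends only on the type
of $\bt$.
\end{lem}

\begin{proof}
If $u\geq mQ$, then in a product of $u+Q$ factors taken from the $m+1$
generators of $\fa_i$, some generator occurs at least $Q$ times. Thus
$\fa_i^{u+Q}=\fa_i^{[Q]}\fa_i^u$. Whenever $b_i>s_i$ we have
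$\lceil Q(t_i+s_i)\rceil\geq mQ$, so we may apply this $b_i-s_i$ times for
each $i$ to obtain
\[
\fa^{\lceil Q(\bt+\bb)\rceil}
=(\fa^{\bb-\bs})^{[Q]}\,\fa^{\lceil Q(\bt+\bs)\rceil}.
\]
By Proposition \ref{prop:roots}(2) and (3), it follows that
\[
\big(\fa^{\lceil Q(\bt+\bb)\rceil}\big)^{[1/qQ]}
=\Big(\fa^{\bb-\bs}\big(\fa^{\lceil Q(\bt+\bs)\rceil}\big)^{[1/Q]}\Big)^{[1/q]}.
\]
For large $Q$ this is the asserted equality.
\end{proof}

\section{The constancy regions}

For $\varphi:\Rn\to\QQ$ and $\bb\in\NN^n$, put
$T_{q|\bb}\varphi(\bt)=\varphi((\bt+\bb)/q)$.

\begin{defn}\label{def:fractal}
The function $\varphi$ is a \emph{$p$-fractal} if, for every $l\in\NN$, the
restrictions to $[0,l]^n$ of all the functions $T_{q|\bb}\varphi$ span a
finite dimensional $\QQ$-vector space.
\end{defn}

\begin{thm}\label{thm:main}
Every function $\varphi:\Rn\to\QQ$ that is constant on each constancy region
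is a $p$-fractal. In particular, there is a $p$-fractal $\varphi:\Rn\to\NN$
whose nonempty fibers are exactly the constancy regions.
\end{thm}

\begin{proof}
By Proposition \ref{prop:finite}, applied to $[0,l+m]^n$, the points of
$[0,l]^n$ have only finitely many types. By Lemma \ref{lem:rescale},
$T_{q|\bb}\varphi(\bt)$ depends only on the type of $\bt$. So on $[0,l]^n$
every $T_{q|\bb}\varphi$ lies in the span of the characteristic functions of
these finitely many types. This proves the first assertion.

By Proposition \ref{prop:finite} there are countably many constancy regions.
For the second assertion, assign distinct natural numbers to them in any way.
\end{proof}

As a special case we recover \cite[Corollary 4.7]{Pe}.

\begin{cor}
The characteristic function of any union of constancy regions is a
$p$-fractal.
\end{cor}

\begin{rem}\label{rem:conventions}
In \cite[Definition 4.1]{Pe} only vectors with all $b_i<q$ are used, and
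$\varphi$ is first replaced by zero outside a box $D=\prod_i[0,l_i]$. The
proof above covers this version too. Suppose that the $l_i$ are rational,
with common denominator $N$. Then $(\bt+\bb)/q\in D$ if and only if
$\lceil Nt_i\rceil\leq N(ql_i-b_i)$ for all $i$. Hence each rescaling of the
truncated function depends only on the type of $\bt$ and on
$\lceil N\bt\rceil$, and this pair takes finitely many values on a cube.

That definition has to be read with rational $l_i$ and bounded $\bt$, since
otherwise even the constant function $1$ would fail it. Indeed, for $n=1$ the
rescalings of its truncation are the characteristic functions of the
intervals $[0,ql_1-b]$. Infinitely many of these are distinct on
$\mathbb{R}_{\geq0}$ if $l_1>0$, and already on $[0,1]$ if $l_1\in(0,1)$ is
irrational. The proof in \cite{Pe} likewise confines $\bt$ to a cube.
\end{rem}

\section{Two examples}

For principal ideals $\fa_i=(f_i)$ we can take $m=0$, so the type of $\bt$ is
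just $\tau(\bt)$. Lemma \ref{lem:rescale} reads
\begin{equation}\label{eq:principal}
\tau((\bt+\bb)/q)=\big(f^{\bb}\tau(\bt)\big)^{[1/q]},
\qquad\text{and so}\qquad\tau(\bb/q)=(f^{\bb})^{[1/q]}.
\end{equation}
Its proof is valid in any $F$-finite regular ring. In $k[x,y]$ with $k$
perfect, roots are computed as follows \cite[Proposition 2.5]{BMS}: write
each generator of $J$ as $\sum_{0\leq i,j<q}g_{ij}^q\,x^iy^j$; then all the
$g_{ij}$ together generate $J^{[1/q]}$.

\begin{example}[P\'erez's staircase]
Let $R=\FF_3[x,y]$, $f_1=x+y$, $f_2=xy$ and $\fm=(x,y)$, as in
\cite[Section 5]{Pe}. For $\bb\in\{0,1,2\}^2$ and $J\in\{R,\fm\}$, expanding
the generators gives
\[
(f^{\bb}J)^{[1/3]}=
\begin{cases}
R&\text{if }b_1+2b_2\leq3,\\
J&\text{if }b_1+2b_2=4,\\
\fm&\text{if }b_1+2b_2\geq5.
\end{cases}
\]
By \eqref{eq:principal} and induction on the number of digits, $\tau$ takes
only the values $R$ and $\fm$ at points of $[0,1)^2$ with finite ternary
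expansion. The same holds on all of $[0,1)^2$, because
$\tau(\bt)=\tau(\lceil Q\bt\rceil/Q)$ for large $Q$. Let $\chi$ be the
characteristic function of the region where $\tau=R$. On $[0,1)^2$, the
function $T_{3|\bb}\chi$ equals $1$, $\chi$ or $0$ in the three cases above.
The digits $(0,2)$ and $(2,1)$ give the two smaller copies of the staircase.
\end{example}

Blickle and St\"abler \cite{BS} point out the difficulty of proving
finiteness of mixed test modules over infinite fields, and the introduction
of \cite{CS} records the expectation that P\'erez's results hold over every
$F$-finite field. Finitely generated fields are covered by the proof above,
since they are essentially of finite type over $\FF_p$. In general, however,
Proposition \ref{prop:finite} fails. We have not seen the next example in the
literature, although products of linear forms in two variables are a familiar
source of $p$-fractals \cite{MT,Te}.

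\begin{example}
Let $k$ be a perfect field containing an element $\theta$ transcendental over
$\FF_p$. In $k[x,y]$ take $f_1=x+\theta y$ and $f_2=xy(x+y)$. For $q>1$, the
identity $(x+y)^{q-1}=\sum_{i=0}^{q-1}(-1)^ix^{q-1-i}y^i$ yields
\[
f_1f_2^{q-1}=(x+\theta^{1/q}y)^q\,(xy)^{q-1}
+(1-\theta)(xy)^q\sum_{i=1}^{q-1}(-1)^ix^{q-1-i}y^{i-1}.
\]
By \eqref{eq:principal}, therefore,
\[
\tau\big(f_1^{1/q}f_2^{1-1/q}\big)=(x+\theta^{1/q}y,\;xy).
\]
The elements $\theta^{1/q}$ are pairwise distinct, and hence so are these
ideals. Thus $[0,1]^2$ meets infinitely many constancy regions. Since a
$p$-fractal can take infinitely many values on a cube, this does not decide
whether some numbering of the regions is still a $p$-fractal.
\end{example}

\end{document}
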